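\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\partial}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Area contraction via chord lengths]{Area contraction for harmonic automorphisms via chord lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The area contraction theorem of Koh and Kovalev, including its equality case, follows from Parseval's identity and one application of Jensen's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD_r=\{z\in\C\colon \abs{z}<r\}$ and $\DD=\DD_1$. By the Schwarz lemma, a holomorphic self-map of $\DD$ that fixes the origin sends $\DD_r$ into itself. For harmonic maps the image is confined only to the larger disk of radius $\frac{4}{\pi}\arctan r$, see~\cite{He} or~\cite{Du}. Koh and Kovalev~\cite{KK} found that a harmonic bijection of $\DD$ nevertheless cannot enlarge the area of $\DD_r$. The purpose of this note is to give a short proof of their theorem. The area of a set $E$ is denoted by $\abs{E}$.

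\begin{theorem}[Koh--Kovalev]\label{main}
Every harmonic bijection $f\colon\DD\to\DD$ satisfies
\begin{equation}\label{main1}
\abs{f(\DD_r)}\le\abs{\DD_r},\qquad 0<r<1.
\end{equation}
The inequality is strict for every $r$ unless $f$ is a rotation or a reflection.
\end{theorem}

The proof rests on the following property of the Fourier coefficients $c_n$ of the boundary function of $f$:
\begin{equation}\label{key}
S(\alpha):=\sum_{n\in\Z}\abs{c_n}^2\sin n\alpha\le\sin\alpha,\qquad 0\le\alpha\le\pi.
\end{equation}
Parseval's identity bounds $2S(\alpha)$ by the mean length of a family of chords of the unit circle, and Jensen's inequality bounds this mean by $2\sin\alpha$. Integrating~\eqref{key} against a positive kernel gives~\eqref{main1}, and the equality case is read off from one Fourier coefficient. The same integration yields a quantitative statement.

\begin{corollary}\label{cor}
For $f$ and $r$ as in Theorem~\ref{main},
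\[
1-\frac{\abs{f(\DD_r)}}{\abs{\DD_r}}\ge\frac{1-r^2}{(1+r^2)^3}\,\bigl(1-\abs{\det Df(0)}\bigr).
\]
\end{corollary}

We keep the starting point of~\cite{KK}: a boundary function $e^{i\xi}$ with $\xi$ monotone, and the kernel $\K_r$ defined below. The idea of combining the concavity of the sine with the known mean of $\xi(t+\alpha)-\xi(t)$ also comes from that paper. The difficulty there is that this increment ranges over $[0,2\pi]$, where the sine is not concave. Koh and Kovalev locate two triangles on which their tangent line estimate may fail, compensate for them by a reflection and a comparison argument for monotone functions, and retrace these steps to treat equality. Inequality~\eqref{key} is implicit in their argument, which uses only the sign and symmetry of the kernel. Our contribution is its direct proof. The length of a chord involves the sine of \emph{half} an increment, so all angles stay in $[0,\pi]$ and no exceptional region arises.

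The device of applying Parseval's identity to translates of $e^{i\xi}$ is borrowed from Hall's proof of the sharp Heinz inequality~\cite{Ha}. Our use of Jensen's inequality is the familiar one which shows that the regular $n$-gon has the largest perimeter among $n$-gons inscribed in a circle.

A second route to Theorem~\ref{main} appeared recently. Zhong and Kalaj~\cite{ZK} bound the mean width of the convex hull of $f(\DD_r)$ by means of a layer-cake decomposition, the bathtub principle and Jensen's inequality. They then apply Urysohn's inequality, which in the plane is the isoperimetric inequality for convex sets. By support function duality, their width bound also follows from an earlier theorem of Deng, Li, Liu and Ma on spherical couplings~\cite[Theorem~1.4]{DLLM}, which has a short proof by convex duality. The argument below estimates the area itself, and so needs no convex hulls, couplings, measurable selections or isoperimetric inequality.

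The results of~\cite{DLLM,ZK} go beyond Theorem~\ref{main}: they apply to noninjective maps and in all dimensions. Our method does not reach these extensions. For instance, the map $f(z)=z^2$ has $S(\alpha)=\sin2\alpha$, which violates~\eqref{key} when $0<\alpha<\pi/3$.

\section{Preliminaries}

Fix a harmonic bijection $f\colon\DD\to\DD$. By Lewy's theorem~\cite[\S2.2]{Du}, the Jacobian of an injective planar harmonic map has no zeros. Since $f(z)$ and $f(\bar z)$ map $\DD_r$ onto the same set, it suffices to treat the case $\det Df>0$.

As in~\cite{KK}, we use the classical fact that $f$ is the Poisson integral of $F(t)=e^{i\xi(t)}$, where
\begin{equation}\label{xi}
\xi\colon\R\to\R\ \text{ is nondecreasing and }\ \xi(t+2\pi)=\xi(t)+2\pi.
\end{equation}
For completeness, here is the reason. The fact is clear if $f$ extends to a homeomorphism of $\overline{\DD}$. In general, take $\abs{f(0)}<R_k\uparrow1$ and let $\varphi_k$ map $\DD$ conformally onto the Jordan domain $f^{-1}(\DD_{R_k})$, with $\varphi_k(0)=0$ and $\varphi_k'(0)>0$. These domains increase to $\DD$. By Carath\'eodory's theorems~\cite[Chapters~1 and~2]{Po}, each $\varphi_k$ extends to a homeomorphism of the closures, and $\varphi_k(z)\to z$ in $\DD$. Thus the harmonic maps $R_k^{-1}f\circ\varphi_k$ converge to $f$, and they are Poisson integrals of functions $e^{i\xi_k}$ with $\xi_k$ as in~\eqref{xi} and $0\le\xi_k(0)<2\pi$. A subsequence of the monotone functions $\xi_k$ converges pointwise by Helly's theorem, and dominated convergence gives the representation of $f$.

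Let $c_n$ be the Fourier coefficients of $F$. Since $\abs{F}=1$, we have
\begin{equation}\label{series}
f(z)=c_0+\sum_{n=1}^\infty\bigl(c_nz^n+c_{-n}\bar z^n\bigr),\qquad \sum_{n\in\Z}\abs{c_n}^2=1.
\end{equation}
In particular, the series $S$ in~\eqref{key} converges uniformly and its sum is continuous. Integration of the Jacobian in polar coordinates gives
\begin{equation}\label{area}
\abs{f(\DD_r)}=\int_{\DD_r}\bigl(\abs{\D f}^2-\abs{\bar\D f}^2\bigr)=\pi\sum_{n\in\Z}n\abs{c_n}^2r^{2\abs{n}}.
\end{equation}

Finally, for $0<r<1$ write $w=r^2e^{i\alpha}$ and define
\begin{equation}\label{kernel}
\K_r(\alpha)=2\sum_{n=1}^\infty nr^{2n}\sin n\alpha
=2\im\frac{w}{(1-w)^2}
=\frac{2r^2(1-r^4)\sin\alpha}{\abs{1-w}^4}.
\end{equation}
The last expression shows that $\K_r>0$ on $(0,\pi)$. The first one shows, by orthogonality of the sines, that
\begin{equation}\label{moments}
\int_0^\pi\K_r(\alpha)\sin n\alpha\,d\alpha=\pi nr^{2\abs{n}},\qquad n\in\Z.
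\end{equation}

\section{Proof of Theorem~\ref{main}}

\textbf{Step 1.} We prove~\eqref{key}. Fix $\alpha\in[0,\pi]$ and put
\[
\gamma(t)=\frac{\xi(t+\alpha)-\xi(t-\alpha)}{2}.
\]
By~\eqref{xi} we have $0\le\gamma\le\pi$, and therefore
\[
\abs{F(t+\alpha)-F(t-\alpha)}=2\sin\gamma(t).
\]
The mean of $\gamma$ over $[0,2\pi]$ is $\alpha$, because $\xi(t)-t$ is $2\pi$-periodic.

The function $F(t+\alpha)-F(t-\alpha)$ has Fourier coefficients $2ic_n\sin n\alpha$. Using in turn Parseval's identity, the relation $\abs{F}=1$, and Jensen's inequality for the concave function $\sin$ on $[0,\pi]$, we obtain
\[
\begin{split}
S(\alpha)&=\frac1{2\pi}\int_0^{2\pi}\frac{F(t+\alpha)-F(t-\alpha)}{2i}\,\overline{F(t)}\,dt\\
&\le\frac1{2\pi}\int_0^{2\pi}\sin\gamma(t)\,dt\le\sin\alpha.
\end{split}
\]

\textbf{Step 2.} By~\eqref{area} and~\eqref{moments}, termwise integration yields
\begin{equation}\label{deficit}
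\abs{\DD_r}-\abs{f(\DD_r)}=\int_0^\pi\K_r(\alpha)\bigl(\sin\alpha-S(\alpha)\bigr)\,d\alpha.
\end{equation}
Both factors in the integrand are nonnegative, which proves~\eqref{main1}.

\textbf{Step 3.} Suppose that~\eqref{deficit} vanishes for some $r$. Since $\K_r>0$ on $(0,\pi)$ and $S$ is continuous, $S(\alpha)=\sin\alpha$ on $[0,\pi]$. Comparing the coefficients of $\sin\alpha$ gives $\abs{c_1}^2-\abs{c_{-1}}^2=1$. By~\eqref{series}, it follows that $\abs{c_1}=1$ and all other coefficients vanish. Hence $f(z)=c_1z$ is a rotation. If $z$ was replaced by $\bar z$ at the outset, the original map is a reflection. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\abs{1-w}\le1+r^2$ in~\eqref{kernel}, we have
\[
\K_r(\alpha)\ge\frac{2r^2(1-r^2)}{(1+r^2)^3}\sin\alpha,\qquad 0\le\alpha\le\pi.
\]
Insert this into~\eqref{deficit}, divide by $\pi r^2$, and use
\[
\frac2\pi\int_0^\pi\bigl(\sin\alpha-S(\alpha)\bigr)\sin\alpha\,d\alpha
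=1-\abs{c_1}^2+\abs{c_{-1}}^2=1-\det Df(0).\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{DLLM}
B.~Deng, J.~Li, Y.~Liu, and X.-N.~Ma, \emph{The higher-dimensional Nitsche conjecture: sharp bounds and rigidity}, preprint (2026), arXiv:2608.27303.

\bibitem{Du}
P.~Duren, \emph{Harmonic mappings in the plane}, Cambridge Tracts in Mathematics, vol.~156, Cambridge University Press, Cambridge, 2004.

\bibitem{Ha}
R.~R.~Hall, \emph{On an inequality of E.~Heinz}, J. Analyse Math. \textbf{42} (1982/83), 185--198.

\bibitem{He}
E.~Heinz, \emph{On one-to-one harmonic mappings}, Pacific J. Math. \textbf{9} (1959), 101--105.

\bibitem{KK}
N.-T.~Koh and L.~V.~Kovalev, \emph{Area contraction for harmonic automorphisms of the disk}, Bull. Lond. Math. Soc. \textbf{43} (2011), 91--96; arXiv:0911.0623.

\bibitem{Po}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer-Verlag, Berlin, 1992.

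\bibitem{ZK}
D.~Zhong and D.~Kalaj, \emph{Sharp mean-width and Jacobian bounds for Euclidean and hyperbolic harmonic maps}, preprint (2026), arXiv:2609.09316.

\end{thebibliography}

\end{document}
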